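\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ospq}{\mathfrak{osp}_q(1\vert 2)}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rr}{\mathsf{r}}

\begin{document}
\title[$(-q)$-Racah connection coefficients by interpolation]{Connection coefficients for the $q$-Bannai--Ito algebra by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-Racah polynomials, multivariate polynomials, Bannai--Ito algebra, recoupling, Newton interpolation}
\subjclass[2020]{33D45, 33D50, 33D80, 81R50}

\begin{abstract}
De Bie and De Clercq proved that the overlaps between certain eigenbases of the higher rank $q$-Bannai--Ito algebra are the multivariate $(-q)$-Racah polynomials of Gasper and Rahman. We give a short, self-contained proof of this theorem, including its explicit normalization. After a projection, the recoupling of three lowest weight vectors becomes the formula for the coefficients of a Newton interpolation polynomial. The argument needs no Bannai--Ito relations, no computer algebra, no hypergeometric summation or transformation formula, and no property of the $q$-Racah polynomials other than their definition. Their orthogonality is obtained as a corollary.
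\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $q$-Bannai--Ito algebra and its eigenbases}
The $q$-Bannai--Ito algebra $\mathcal{A}_n^q$ is generated by the intermediate Casimir elements in the $n$-fold tensor power of the quantum superalgebra $\ospq$. It was introduced in \cite{GVZ} for $n=3$ and in \cite{DDV} for general $n$. Every bracketing of a tensor product of $n$ discrete series modules singles out an abelian subalgebra of $\mathcal{A}_n^q$, together with an orthonormal eigenbasis.

De Bie and De Clercq studied a family $\mathcal{Y}_{i,r}$ of such subalgebras. Their main result \cite[Theorem 1]{DD} expresses the overlaps between the eigenbases of $\mathcal{Y}_{1,1}$ and $\mathcal{Y}_{i,r}$ through the multivariate $q$-Racah polynomials of \cite{GR}, taken in base $-q$. Their realization of $\mathcal{A}_n^q$ by Iliev's difference operators \cite{Iliev}, and their results for $q\to1$, are derived from it. The purpose of this paper is to give a simpler proof of that result, which is Theorem \ref{thm} below.

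\subsection{Earlier derivations}
The proof in \cite{DD} extends the method of \cite{GVZ}. The defining relations of $\mathcal{A}_n^q$ show that one Casimir element is tridiagonal in an eigenbasis of another, and the factorization of the matrix entries is checked by computer algebra. The resulting recurrence is recognized as that of the $(-q)$-Racah polynomials. The normalization is then taken from the orthogonality relation of \cite{GR}.

For a positive base, the link between recoupling and $q$-Racah polynomials is classical \cite{KR}, and several derivations exist. Dunkl \cite{Dunkl} found these polynomials as connection coefficients for bivariate $q$-Hahn polynomials. Scarabotti \cite{Sca} extended this to binary trees and recovered the polynomials of \cite{GR}; he uses the $q$-Vandermonde sum and further series identities to reach the standard ${}_4\phi_3$ form. Genest, Iliev and Vinet \cite{GIV} obtained the $\mathfrak{su}_q(1,1)$ analog of Theorem \ref{thm} from nested $q$-Hahn polynomials and a generating function. For the Jacobi polynomials on the simplex, Iliev and Xu \cite{IX} restrict both bases to a line and apply Whipple's transformation. Other routes to the univariate case pass through convolution identities \cite{KVdJ} or a generalized binomial theorem \cite{Ros}.

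\subsection{Recoupling as interpolation}
We build all basis vectors from one bilinear bracket $[u,u']_m$ of lowest weight vectors, so that the problem is to compare $[u_0,[u_1,u_2]]$ with $[[u_0,u_1],u_2]$. The point is to expand the bracket in the vectors $E^{m-j}(E^ju\otimes u')$, where $E$ is the raising operator, rather than in the product basis. Keep only the component along $u_0$. Then the coordinates of the first double bracket are the coefficients of the ${}_4\phi_3$, read as a Newton series. The coordinates of the second are the weights in a divided difference. The recoupling formula thus says that Newton coefficients are divided differences. The norm of a bracket is found from a single one of its terms, so no sum has to be evaluated there either.

Several ingredients are borrowed. Comparing two bases through boundary data is the idea of \cite{Dunkl,IX}, and is also behind the Cauchy--Kowalewska extension in \cite{DDV}. Moving one bracket at a time is the tree method, used in \cite{Sca,DD}. Our bracket is a $q$-analog of the Rankin--Cohen bracket, whose recoupling law is treated in \cite{LP}. The passage from $q$ to $-q$ is discussed in \cite{GVZ}. Lemma \ref{lem newton} is a form of the inversion of Bailey pairs \cite{Andrews}, and Newton bases are a familiar tool in the Askey scheme \cite{VZ}. Our contribution is the choice of expansion and projection that reduces the theorem to this lemma.

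\subsection{Outline of the contents}
Section \ref{sec algebra} introduces the bracket and constructs the eigenbases. In Section \ref{sec connection} we recouple three vectors, iterate, and prove Theorem \ref{thm}. Appendix A rewrites two products of norms in the form used in \cite{DD}.

\section{The higher rank $q$-Bannai--Ito algebra}\label{sec algebra}

Throughout, $0<q<1$ and $p=-q$. All shifted factorials are in base $p$:
\[
(a)_m=\prod_{k=0}^{m-1}(1-ap^k),\qquad (a_1,\dots,a_l)_m=(a_1)_m\cdots(a_l)_m .
\]
We write $[x]_q=(q^x-q^{-x})/(q-q^{-1})$, $[k;l]=\{k,\dots,l\}$ and $|\bj_k|=j_1+\dots+j_k$.

\subsection{The quantum algebra $\ospq$ and its discrete series}
We follow the conventions of \cite{GVZ,DD}. The algebra $\ospq$ has generators $A_\pm$, $K^{\pm1}$, $P$, with $P^2=1$, $PK=KP$, $PA_\pm=-A_\pm P$ and
\[
KA_\pm K^{-1}=q^{\pm1/2}A_\pm,\qquad A_+A_-+A_-A_+=\frac{K^2-K^{-2}}{q^{1/2}-q^{-1/2}}.
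\]
Its coproduct is $\Delta(A_\pm)=A_\pm\otimes KP+K^{-1}\otimes A_\pm$, $\Delta(K)=K\otimes K$, $\Delta(P)=P\otimes P$, with the ordinary product on tensor powers. The Casimir element
\begin{equation}\label{casimir}
\Gamma^q=\Big(-A_+A_-+\frac{q^{-1/2}K^2-q^{1/2}K^{-2}}{q-q^{-1}}\Big)P
\end{equation}
is central. For $\gamma>\frac12$, the module $W^{(\gamma)}$ has an orthonormal basis $|m\rangle_\gamma$, $m\in\N$, on which $K=q^{(m+\gamma)/2}$ and $P=(-1)^m$. Moreover $A_-=A_+^\dagger$ and
\[
A_+|m-1\rangle_\gamma=\big([m+\gamma-\tfrac12]_q-(-1)^m[\gamma-\tfrac12]_q\big)^{1/2}|m\rangle_\gamma .
\]

Fix $\gamma_1,\dots,\gamma_n>\frac12$ and put $e_k=|0\rangle_{\gamma_k}$. For an interval $I\subseteq[1;n]$, let $\gamma_I=\sum_{k\in I}\gamma_k$ and call $W_I=\bigotimes_{k\in I}W^{(\gamma_k)}$ a \emph{block}. The algebra acts on each block through the iterated coproduct. The action of $\Gamma^q$ on $W_I$ gives a self-adjoint operator $\Gamma_I^q$ on $W_{[1;n]}$, and these operators generate the action of $\mathcal{A}_n^q$.

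It is convenient to use the generators
\[
E=\chi A_+K,\qquad F=\chi KA_-,\qquad L=K^2P,\qquad \chi=\big(q^{1/2}(q^{-1}-q)\big)^{1/2}.
\]
Since $FE=\chi^2K^2A_-A_+$ and $EF=\chi^2q^{-1}K^2A_+A_-$, we have
\begin{gather}
LE=pEL,\qquad FL=pLF,\qquad FE-pEF=(1-p)(1-L^2),\label{rel}\\
\Delta(E)=E\otimes L+1\otimes E,\qquad \Delta(F)=F\otimes L+1\otimes F,\qquad\Delta(L)=L\otimes L.\label{cop}
\end{gather}
On every block $F=E^\dagger$.

Give $\bigotimes_{k\in I}|m_k\rangle_{\gamma_k}$ the degree $\sum m_k$. On a vector $w\in W_I$ of degree $d$, the operator $L$ acts by the scalar $\ell(w)=q^{\gamma_I}p^d$. We call $\ell(w)^2\in(0,1)$ the \emph{weight} of $w$, and we say that $w$ is \emph{lowest} if in addition $Fw=0$. For $w$ of weight $a$, induction on $m$ in (\ref{rel}) gives
\begin{equation}\label{FEm}
FE^mw=p^mE^mFw+(1-p^m)(1-ap^{m-1})E^{m-1}w .
\end{equation}
In particular, a lowest vector $u$ of weight $a$ satisfies
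\begin{equation}\label{normE}
\|E^mu\|^2=(p,a)_m\|u\|^2 .
\end{equation}

\subsection{A bracket of lowest vectors}
Put
\[
\phi_m(x;a)=p^m(p^{-x},ap^{x-1})_m .
\]
For $x\in\N$ and $0<a<1$, this is nonzero exactly when $m\le x$. Directly from the definition,
\begin{equation}\label{split}
\phi_{m+k}(x;a)=\phi_m(x;a)\,\phi_k(x-m;ap^{2m}).
\end{equation}

\begin{definition}
Let $u$, $u'$ be lowest vectors of weights $a$, $b$ in two consecutive blocks, and let $\ell=\ell(u')$. For $m\in\N$ we set
\begin{equation}\label{bracket}
[u,u']_m=\frac{1}{\phi_m(m;ab)}\sum_{j=0}^m\frac{\phi_j(m;ab)}{(p,a)_j}\,\ell^{-j}E^{m-j}\big(E^ju\otimes u'\big).
\end{equation}
\end{definition}

The bracket is bilinear in vectors of given degrees. By (\ref{cop}) it is a combination of the vectors $E^ku\otimes E^{m-k}u'$. Only the term $j=0$ contributes to $k=0$, so
\begin{equation}\label{lead}
[u,u']_m=\frac{u\otimes E^mu'}{\phi_m(m;ab)}+(\text{terms with }k\ge1).
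\end{equation}

\begin{lemma}\label{lem bracket}
The vector $[u,u']_m$ is lowest, of weight $abp^{2m}$, and
\[
\|[u,u']_m\|^2=\nu_m(a,b)\,\|u\|^2\|u'\|^2,\qquad
\nu_m(a,b)=\frac{(b)_m}{b^m\,(p,a,abp^{m-1})_m}.
\]
\end{lemma}

\begin{proof}
The vector $w_j=\ell^{-j}E^ju\otimes u'$ has weight $abp^{2j}$, and $Fw_j=(1-p^j)(1-ap^{j-1})w_{j-1}$. By (\ref{FEm}), the coefficient of $E^{m-j-1}w_j$ in $F\sum_jc_jE^{m-j}w_j$ is
\[
c_{j+1}\,p^{m-j-1}(1-p^{j+1})(1-ap^j)+c_j\,(1-p^{m-j})(1-abp^{m+j-1}).
\]
This vanishes for $c_j=\phi_j(m;ab)/(p,a)_j$. Hence $v=[u,u']_m$ is lowest, and therefore orthogonal to the image of $E$.

Modulo that image, only the term $j=m$ of (\ref{bracket}) remains. Also, (\ref{cop}) gives
\[
E^{j+1}u\otimes E^ku'\equiv-\ell^{-1}p^{-k}\,E^ju\otimes E^{k+1}u'.
\]
Using this $m$ times, we find
\[
v\equiv\frac{E^mu\otimes u'}{\ell^m(p,a)_m}\equiv\frac{(-1)^mp^{-\binom m2}}{b^m(p,a)_m}\,u\otimes E^mu' .
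\]
Take the inner product with $v$. By (\ref{lead}) and (\ref{normE}),
\[
\langle v,u\otimes E^mu'\rangle=\frac{(p,b)_m\|u\|^2\|u'\|^2}{\phi_m(m;ab)},
\]
and $\phi_m(m;ab)=(-1)^mp^{-\binom m2}(p,abp^{m-1})_m$. The formula for $\|v\|^2$ follows.
\end{proof}

\subsection{The spectral problem}
For $i\in[1;n-1]$ and $r\in[1;n-i]$, let $\mathcal{Y}_{i,r}$ be generated by the $\Gamma^q_I$ for the intervals
\begin{equation}\label{intervals}
I=[1;k],\quad k\in[2;i]\cup[i+r;n],\qquad\text{and}\qquad I=[i+1;i+k],\quad k\in[2;r].
\end{equation}
Given $\bj\in\N^{n-1}$, put $d_I=|\bj_{k-1}|$ for the first type of interval and $d_I=|\bj_{i+k-2}|-|\bj_{i-1}|$ for the second. Brackets nested to the left will be written as
\[
[u_0,\dots,u_k]_{(m_1,\dots,m_k)}=[\cdots[[u_0,u_1]_{m_1},u_2]_{m_2}\cdots,u_k]_{m_k}.
\]

\begin{definition}\label{def basis}
For $\bj\in\N^{n-1}$ let
\begin{gather*}
\psi=[e_1,\dots,e_i]_{(j_1,\dots,j_{i-1})},\qquad
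\varphi=[e_{i+1},\dots,e_{i+r}]_{(j_i,\dots,j_{i+r-2})},\\
\Theta^{(i,r)}_{\bj}=[\psi,\varphi,e_{i+r+1},\dots,e_n]_{(j_{i+r-1},\dots,j_{n-1})}.
\end{gather*}
For $m\in\N$, the vector $|\bj;m\rangle_{i,r}$ is $E^m\Theta^{(i,r)}_{\bj}$ divided by its norm.
\end{definition}

Note that $\Theta^{(i,1)}_{\bj}=[e_1,\dots,e_n]_{\bj}$ for every $i$.

\begin{proposition}\label{prop basis}
The vectors $|\bj;m\rangle_{i,r}$ form an orthonormal basis of $W_{[1;n]}$. The vector $|\bj;m\rangle_{i,r}$ has degree $|\bj_{n-1}|+m$ and satisfies
\begin{equation}\label{eigen}
\Gamma^q_I\,|\bj;m\rangle_{i,r}=(-1)^{d_I}\big[d_I+\gamma_I-\tfrac12\big]_q\,|\bj;m\rangle_{i,r}
\end{equation}
for all $I$ in (\ref{intervals}). These properties determine it up to a phase.
\end{proposition}

\begin{proof}
The vectors are nonzero by Lemma \ref{lem bracket} and (\ref{normE}). For each $I$, one of the brackets in Definition \ref{def basis} is a lowest vector of degree $d_I$ in $W_I$. By (\ref{casimir}), $\Gamma^q_I$ acts on it with the eigenvalue in (\ref{eigen}). The rest of the construction takes tensor products and applies the operators $E$ of blocks containing $I$. These commute with $\Gamma_I^q$, because $\Gamma^q$ is central and $\Delta$ is coassociative. This proves (\ref{eigen}).

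The absolute value of the eigenvalue increases strictly with $d_I$. The numbers $d_I$ and the degree determine $(\bj,m)$, so the vectors are orthogonal. Those of degree $D$ are indexed by the $(\bj,m)\in\N^n$ with sum $D$, so they are as numerous as the product vectors of degree $D$. Hence they form a basis, and the joint eigenspaces are one-dimensional.
\end{proof}

The basis vectors $|\bj^{(i,r)};m\rangle$ of \cite{DD} have the same degrees and eigenvalues. They therefore coincide with ours up to phases, which are left free in \cite{DD}.

\section{Connection coefficients}\label{sec connection}

\subsection{Univariate $(-q)$-Racah polynomials}
In the normalization of \cite{GR,DD}, the $p$-Racah polynomials are
\begin{equation}\label{racah}
\rr_m(x;\alpha,\beta,\delta,y\,|\,p)=(\alpha p,\beta\delta p,p^{-y})_m\Big(\frac{p^y}{\delta}\Big)^{\frac m2}
\sum_{j=0}^m\frac{(p^{-m},\alpha\beta p^{m+1},p^{-x},\delta p^{x-y})_j}{(p,\alpha p,\beta\delta p,p^{-y})_j}\,p^j .
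\end{equation}
As usual, the last three factors of each denominator are cancelled against the prefactor. For integers $0\le x\le y<m$, every term then contains $(p^{-x})_j\,(p^{j-y})_{m-j}=0$, so that
\begin{equation}\label{vanish}
\rr_m(x;\alpha,\beta,\delta,y\,|\,p)=0\qquad(0\le x\le y<m).
\end{equation}
Below, $p^y/\delta$ is always negative. We take its square root in the upper half-plane.

\begin{lemma}\label{lem newton}
Let $0<a<1$ and $f(x)=\sum_{j=0}^yf_j\,\phi_j(x;a)$. Then for $0\le l\le y$,
\[
f_l=\sum_{x=0}^l\frac{f(x)}{\phi_x(x;a)\,(p,ap^{2x})_{l-x}} .
\]
\end{lemma}

\begin{proof}
The nodes $\mu_x=-p^{-x}-ap^{x-1}$, $x\in\N$, satisfy
\[
\mu_x-\mu_k=p^{-k}(1-p^{k-x})(1-ap^{x+k-1}).
\]
They are thus distinct, and for $x\le l$ we have
\[
\prod_{k<j}(\mu_x-\mu_k)=\frac{\phi_j(x;a)}{p^{\binom{j+1}2}},\qquad
\prod_{k\le l,\ k\ne x}(\mu_x-\mu_k)=\frac{\phi_x(x;a)\,(p,ap^{2x})_{l-x}}{p^{\binom{l+1}2}} .
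\]
So the polynomial $\sum_{j\le l}f_j\,p^{\binom{j+1}2}\prod_{k<j}(\mu-\mu_k)$ takes the value $f(x)$ at $\mu_x$ for all $x\le l$. Its coefficient of $\mu^l$ is $f_l\,p^{\binom{l+1}2}$. By Lagrange's formula, this coefficient also equals $\sum_{x\le l}f(x)/\prod_{k\le l,\,k\neq x}(\mu_x-\mu_k)$.
\end{proof}

\begin{proposition}\label{prop three}
Let $u_0,u_1,u_2$ be nonzero lowest vectors of weights $a,b,c$ in three consecutive blocks, and let $\ell=\ell(u_2)$. For $0\le m\le y$,
\[
g\,[u_0,[u_1,u_2]_m]_{y-m}=\sum_{x=0}^y\ell^{-x}\,\rr_m\Big(x;\frac bp,\frac cp,abp^{y-1},y\,\Big|\,p\Big)\,[[u_0,u_1]_x,u_2]_{y-x},
\]
where $g=(p/ab)^{m/2}\,(p^{-m},b,bcp^{m-1})_m\neq0$.
\end{proposition}

\begin{proof}
By (\ref{racah}), the polynomial on the right, divided by $g$, equals $Cf(x)$, where
\[
C=\frac{\phi_m(y;abc)}{\phi_m(m;bc)},\qquad
f(x)=\sum_{j=0}^yf_j\,\phi_j(x;ab),\qquad
f_j=\frac{\phi_j(m;bc)}{(p,b)_j\,\phi_j(y;abc)} .
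\]
Both sides of the claim are lowest vectors of the form $v=\sum_kE^ku_0\otimes w_k$. For any vector of this form put $\pi v=w_0$. By (\ref{cop}), $\pi E=E\pi$. The equation $Fv=0$ reads
\[
(1-p^{k+1})(1-ap^k)\,Lw_{k+1}=-Fw_k\qquad(k\ge0),
\]
so a lowest vector $v$ is determined by $\pi v$. It is therefore enough to prove the claim after applying $\pi$. Put
\[
z_l=\frac{\phi_l(y;abc)}{\phi_y(y;abc)}\,\ell^{-l}E^{y-l}\big(E^lu_1\otimes u_2\big),\qquad 0\le l\le y.
\]
On the left we use (\ref{lead}) for the outer bracket, (\ref{bracket}) for the inner one, and (\ref{split}):
\begin{equation}\label{left}
\pi[u_0,[u_1,u_2]_m]_{y-m}=\frac{E^{y-m}[u_1,u_2]_m}{\phi_{y-m}(y-m;abcp^{2m})}=C\sum_{l=0}^yf_l\,z_l .
\end{equation}
On the right we use (\ref{bracket}) for the outer bracket, (\ref{lead}) for the inner one, and (\ref{split}) with $l=x+j$:
\begin{align}
\pi[[u_0,u_1]_x,u_2]_{y-x}
&=\sum_{j=0}^{y-x}\frac{\phi_j(y-x;abcp^{2x})}{\phi_{y-x}(y-x;abcp^{2x})}\,
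\frac{E^{y-x-j}\big(E^{x+j}u_1\otimes u_2\big)}{\ell^{j}\,(p,abp^{2x})_j\,\phi_x(x;ab)}\notag\\
&=\ell^x\sum_{l=x}^y\frac{z_l}{\phi_x(x;ab)\,(p,abp^{2x})_{l-x}} .\label{right}
\end{align}
Multiply (\ref{right}) by $\ell^{-x}Cf(x)$ and sum over $x$. By Lemma \ref{lem newton}, the coefficient of $z_l$ becomes $Cf_l$, in agreement with (\ref{left}).
\end{proof}

\subsection{Multivariate $(-q)$-Racah polynomials}
For $\bn\in\N^s$ write $N_k=n_1+\dots+n_k$, with $N_0=0$. The polynomials of Gasper and Rahman \cite{GR} are
\begin{multline*}
R_{\bn}(\bx;a_1,\dots,a_{s+1},\beta,N\,|\,p)\\
=\prod_{k=1}^s\rr_{n_k}\Big(x_k-N_{k-1};\frac{\beta A_k}{a_1}p^{2N_{k-1}},\frac{a_{k+1}}p,A_kp^{x_{k+1}+N_{k-1}},x_{k+1}-N_{k-1}\,\Big|\,p\Big),
\end{multline*}
where $A_k=a_1\cdots a_k$. We take $N_s\le N$ and let $\bx$ range over the integer simplex
\[
0=x_0\le x_1\le\dots\le x_s\le x_{s+1}=N .
\]

Let $s=r-1$. Fix a lowest unit vector $u_0\in W_{[1;i]}$ of weight $t_0$. For $k\in[1;r]$ put
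\[
u_k=e_{i+k},\qquad t_k=q^{2\gamma_{i+k}},\qquad S_k=t_1\cdots t_k,\qquad T_k=t_0S_k,
\]
with $S_0=1$ and $T_0=t_0$. We abbreviate
\[
R_{\bn}(\bx)=R_{\bn}(\bx;t_0t_1/p,t_2,\dots,t_r,t_1/p,N\,|\,p).
\]
The $k$-th factor of $R_{\bn}(\bx)$ is exactly the polynomial of Proposition \ref{prop three} for
\begin{equation}\label{dictionary}
(a,b,c)=(t_0,S_kp^{2N_{k-1}},t_{k+1}),\qquad (m,x,y)=(n_k,x_k-N_{k-1},x_{k+1}-N_{k-1}).
\end{equation}
The corresponding constant $g$ is
\[
g_k=\big(p^{1-2N_{k-1}}/T_k\big)^{n_k/2}\,\big(p^{-n_k},S_kp^{2N_{k-1}},S_{k+1}p^{N_{k-1}+N_k-1}\big)_{n_k}.
\]
Finally, put $G_{\bn}=\prod_{k=1}^sg_k\,t_{k+1}^{-N_{k-1}/2}$ and
\begin{align*}
U_{\bn}&=[u_0,[u_1,\dots,u_r]_{\bn}]_{N-N_s},\\
V_{\bx}&=\Big(\prod_{k=1}^st_{k+1}^{-x_k/2}\Big)[u_0,\dots,u_r]_{(x_1,x_2-x_1,\dots,N-x_s)} .
\end{align*}

\begin{proposition}\label{prop many}
We have $G_{\bn}U_{\bn}=\sum_{\bx}R_{\bn}(\bx)V_{\bx}$, where the sum is over the simplex.
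\end{proposition}

\begin{proof}
We use induction on $s$. For $s=0$ both sides are $[u_0,u_1]_N$. For $s\ge1$, let $w=[u_1,\dots,u_s]_{(n_1,\dots,n_{s-1})}$ and let $\rr_{n_s}$ stand for the last factor of $R_{\bn}(\bx)$. Proposition \ref{prop three}, applied to $u_0,w,u_{s+1}$, gives
\[
g_s\,t_{s+1}^{-N_{s-1}/2}\,U_{\bn}=\sum_{x_s=N_{s-1}}^Nt_{s+1}^{-x_s/2}\,\rr_{n_s}\,[[u_0,w]_{x_s-N_{s-1}},u_{s+1}]_{N-x_s}.
\]
Expand $[u_0,w]_{x_s-N_{s-1}}$ by the induction hypothesis, with $x_s$ in the role of $N$. This yields the claim with the sum restricted to $x_s\ge N_{s-1}$.

The omitted terms are zero. Indeed, if $x_s<N_{s-1}$, take the least $k\geq1$ with $x_{k+1}<N_k$. Then $0\le x<m$ and $x\le y<m$ in (\ref{dictionary}), and the $k$-th factor vanishes by (\ref{vanish}).
\end{proof}

It remains to normalize. In the present notation, the weight function and the normalization coefficient of \cite[Appendix A]{DD} read
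\begin{align}
\rho(\bx)={}&\frac{(p,T_s)_N}{(t_r,T_r/p)_N}\prod_{k=0}^s\frac{(t_{k+1})_{x_{k+1}-x_k}(T_{k+1}/p)_{x_k+x_{k+1}}}{(p)_{x_{k+1}-x_k}(T_k)_{x_k+x_{k+1}}}
\prod_{k=1}^s\frac{1-T_kp^{2x_k-1}}{(1-T_k/p)\,t_k^{x_k}},\label{rho}\\
h_{\bn}={}&\frac{(T_s,S_r)_N}{S_s^N\,(t_r,t_0)_N}\,\big(S_rp^N,T_rp^{N-1},p^{1-N}/t_0,p^{-N}\big)_{N_s}\,\Pi_{\bn},\label{h}
\end{align}
where
\[
\Pi_{\bn}=\prod_{k=1}^s(p,t_{k+1})_{n_k}\frac{(S_k)_{N_{k-1}+N_k}}{(S_{k+1}/p)_{N_{k-1}+N_k}}\,\frac{1-S_{k+1}/p}{1-S_{k+1}p^{2N_k-1}} .
\]
By Lemma \ref{lem bracket}, the squared norms of $V_{\bx}$ and $U_{\bn}$ are products of factors $\nu$. We multiply these out in Appendix A and obtain
\begin{equation}\label{norms}
\|V_{\bx}\|^2=\kappa\,\rho(\bx),\qquad G_{\bn}^2\,\|U_{\bn}\|^2=\kappa\,h_{\bn},\qquad\kappa=\nu_N(T_s,t_r)>0 .
\end{equation}
In particular $\rho(\bx)>0$. We let $\sqrt{h_{\bn}}$ be the square root that is a positive multiple of $G_{\bn}$, and we read $\sqrt{\rho/h}$ as $\sqrt\rho/\sqrt h$.

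\begin{theorem}[{\cite[Theorem 1]{DD}}]\label{thm}
Let $i\in[1;n-1]$, $r\in[1;n-i]$, $\bj,\bj'\in\N^{n-1}$ and $m\in\N$. The overlap ${}_{i,r}\langle\bj;m|\bj';m\rangle_{1,1}$ vanishes unless
\begin{equation}\label{deltas}
j_k=j'_k\ \text{ for }k\in[1;i-1]\cup[i+r;n-1],\qquad|\bj_{i+r-1}|=|\bj'_{i+r-1}| .
\end{equation}
If (\ref{deltas}) holds, the overlap equals
\[
\sqrt{\frac{\rho(\bx)}{h_{\bn}}}\;R_{\bn}\big(\bx;(-q)^{2|\bj_{i-1}|-1}q^{2\gamma_{[1;i+1]}},q^{2\gamma_{i+2}},\dots,q^{2\gamma_{i+r}},-q^{2\gamma_{i+1}-1},N\,\big|-q\big).
\]
Here, for $k\in[1;r-1]$,
\[
n_k=j_{i+k-1},\qquad x_k=|\bj'_{i+k-1}|-|\bj'_{i-1}|,\qquad N=|\bj'_{i+r-1}|-|\bj'_{i-1}|,
\]
and $\rho$, $h$ are given by (\ref{rho}), (\ref{h}) with $t_0=q^{2|\bj_{i-1}|+2\gamma_{[1;i]}}$.
\end{theorem}

\begin{proof}
Both vectors are eigenvectors of the self-adjoint operators $\Gamma^q_{[1;k]}$ with $k\in[2;i]\cup[i+r;n]$. By (\ref{eigen}), their eigenvalues agree only if (\ref{deltas}) holds.

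Assume (\ref{deltas}) and take $u_0=\psi/\|\psi\|$, with $\psi$ as in Definition \ref{def basis}. Its weight is the stated $t_0$, so the polynomial in the theorem is $R_{\bn}(\bx)$. The two vectors are positive multiples of $\Lambda(U_{\bn})$ and $\Lambda(V_{\bx})$, where
\[
\Lambda(u)=E^m[u,e_{i+r+1},\dots,e_n]_{(j_{i+r},\dots,j_{n-1})} .
\]
On the lowest vectors of a given degree in $W_{[1;i+r]}$, the linear map $\Lambda$ is a positive multiple of an isometry, by Lemma \ref{lem bracket} and (\ref{normE}). The $V_{\bx}$ are mutually orthogonal by Proposition \ref{prop basis}, applied to $i+r$ factors. The numbers $R_{\bn}(\bx)/G_{\bn}$ are real, because the imaginary square roots cancel. Hence Proposition \ref{prop many} and (\ref{norms}) show that the overlap is
\[
\frac{\langle U_{\bn},V_{\bx}\rangle}{\|U_{\bn}\|\,\|V_{\bx}\|}
=\frac{\|V_{\bx}\|}{G_{\bn}\|U_{\bn}\|}\,R_{\bn}(\bx)=\sqrt{\frac{\rho(\bx)}{h_{\bn}}}\,R_{\bn}(\bx).\qedhere
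\]
\end{proof}

\begin{remark}
Because the base is negative, $h_{\bn}$ has the sign $(-1)^{N_s}$, and $R_{\bn}(\bx)$ is purely imaginary for odd $N_s$. The overlap itself is real. Taking the other root of $h_{\bn}$ amounts to changing the sign of $|\bj;m\rangle_{i,r}$. The theorem is stated in \cite{DD} for $m=0$; we see that the overlaps of the unit vectors do not depend on $m$.
\end{remark}

Since the overlaps form an orthogonal matrix, we recover the orthogonality relation of \cite{GR}, which is an input in \cite{DD}.

\begin{corollary}
For $\bn,\bn'\in\N^s$ with sums at most $N$, one has
\[
\sum_{\bx}\rho(\bx)R_{\bn}(\bx)R_{\bn'}(\bx)=h_{\bn}\,\delta_{\bn,\bn'} .
\]
\end{corollary}

After division by the square root prefactors, which do not depend on $\bx$, this is an identity between rational functions of $p,t_0,\dots,t_r$. The case $i=1$ proves it on a nonempty open set, so it holds for generic base and parameters.

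\section{Conclusions and outlook}
We have deduced the connection formula of \cite{DD} from a two-term recurrence (Lemma \ref{lem bracket}) and polynomial interpolation (Lemma \ref{lem newton}). The discrete realization and the limit $q\to1$ in \cite{DD} start from this formula, and we have not revisited those deductions.

Proposition \ref{prop three} holds for arbitrary lowest vectors, and any two bracketings of an ordered product are linked by a chain of such moves. As in the tree method of \cite{Sca}, it can therefore be used to compare the bases attached to any two bracketings. Its proof rests only on (\ref{rel}) and (\ref{cop}), so it also applies for $0<p<1$, where these relations describe $\mathfrak{su}_p(1,1)$. It would be interesting to know whether Iliev's difference operators can be derived as directly from the bracket (\ref{bracket}).

\section*{Appendix A: Weight function and normalization coefficient}
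We verify (\ref{norms}). Both computations use the identity
\begin{equation}\label{tele}
\big(Tp^{2x},T'p^{x+y-1}\big)_{y-x}=\frac{(T)_{x+y}}{(T'/p)_{x+y}}\cdot\frac{1-T'/p}{1-T'p^{2y-1}}\cdot\frac{(T')_{2y}}{(T)_{2x}}\qquad(0\le x\le y),
\end{equation}
which follows from $(a)_{k+l}=(a)_k(ap^k)_l$. Its last quotient telescopes in the products below.

\medskip
\noindent\emph{The norm of $V_{\bx}$.} By Lemma \ref{lem bracket},
\begin{align*}
\|V_{\bx}\|^2&=\prod_{k=0}^st_{k+1}^{-x_k}\,\nu_{x_{k+1}-x_k}(T_kp^{2x_k},t_{k+1})\\
&=\prod_{k=0}^s\frac{t_{k+1}^{-x_{k+1}}\,(t_{k+1})_{x_{k+1}-x_k}}{\big(p,T_kp^{2x_k},T_{k+1}p^{x_k+x_{k+1}-1}\big)_{x_{k+1}-x_k}} .
\end{align*}
By (\ref{tele}), this equals $t_r^{-N}/(T_r/p)_{2N}$ times the two products in (\ref{rho}). Since $(T_r/p)_{2N}=(T_r/p)_N(T_rp^{N-1})_N$, we get
\[
\|V_{\bx}\|^2=\frac{(t_r)_N}{t_r^N\,(p,T_s,T_rp^{N-1})_N}\,\rho(\bx)=\kappa\,\rho(\bx).
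\]

\medskip
\noindent\emph{The norm of $U_{\bn}$.} Write $M=N_s$. By Lemma \ref{lem bracket},
\[
G_{\bn}^2\|U_{\bn}\|^2=\nu_{N-M}(t_0,S_rp^{2M})\prod_{k=1}^sg_k^2\,t_{k+1}^{-N_{k-1}}\,\nu_{n_k}(S_kp^{2N_{k-1}},t_{k+1}).
\]
As $(p^{-m})_m^2=p^{-m(m+1)}(p)_m^2$, the $k$-th factor of the product is
\[
\frac{p^{N_{k-1}^2}\,T_k^{N_{k-1}}}{p^{N_k^2}\,T_{k+1}^{N_k}}\,\big(p,t_{k+1},S_kp^{2N_{k-1}},S_{k+1}p^{N_{k-1}+N_k-1}\big)_{n_k}.
\]
By (\ref{tele}), the product telescopes to $p^{-M^2}T_r^{-M}(S_r)_{2M}\,\Pi_{\bn}$. The remaining factor is
\[
\nu_{N-M}(t_0,S_rp^{2M})=\frac{(S_rp^{2M})_{N-M}}{(S_rp^{2M})^{N-M}\,(p,t_0,T_rp^{N+M-1})_{N-M}} .
\]
We now substitute
\begin{align*}
(S_r)_{2M}\,(S_rp^{2M})_{N-M}&=(S_r)_N\,(S_rp^N)_M,\\
(T_rp^{N+M-1})_{N-M}&=(T_rp^{N-1})_N\big/(T_rp^{N-1})_M,\\
(p,t_0)_N\big/(p,t_0)_{N-M}&=t_0^M\,p^{2NM-M^2}\,(p^{-N},p^{1-N}/t_0)_M .
\end{align*}
The powers of $p$ cancel, and the other monomials combine to $T_r^{-M}S_r^{M-N}t_0^M=S_r^{-N}$. Therefore
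\[
G_{\bn}^2\|U_{\bn}\|^2=\frac{(S_r)_N}{S_r^N\,(p,t_0,T_rp^{N-1})_N}\,\big(S_rp^N,T_rp^{N-1},p^{1-N}/t_0,p^{-N}\big)_M\,\Pi_{\bn}.
\]
The fraction is $\kappa$ times the fraction in (\ref{h}), so the right-hand side is $\kappa\,h_{\bn}$. \qed

\begin{thebibliography}{99}

\bibitem{Andrews}
G.E.~Andrews, Connection coefficient problems and partitions. \emph{Proc. Sympos. Pure Math.} \textbf{34} (1979), 1--24.

\bibitem{DD}
H.~De Bie, H.~De Clercq, The $q$-Bannai--Ito algebra and multivariate $(-q)$-Racah and Bannai--Ito polynomials. arXiv:1902.07883.

\bibitem{DDV}
H.~De Bie, H.~De Clercq, W.~van de Vijver, The higher rank $q$-deformed Bannai--Ito and Askey--Wilson algebra. \emph{Commun. Math. Phys.} \textbf{374} (2020), 277--316.

\bibitem{Dunkl}
C.F.~Dunkl, Orthogonal polynomials in two variables of $q$-Hahn and $q$-Jacobi type. \emph{SIAM J. Algebraic Discrete Methods} \textbf{1} (1980), 137--151.

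\bibitem{GR}
G.~Gasper, M.~Rahman, Some systems of multivariable orthogonal $q$-Racah polynomials. \emph{Ramanujan J.} \textbf{13} (2007), 389--405.

\bibitem{GIV}
V.X.~Genest, P.~Iliev, L.~Vinet, Coupling coefficients of $\mathfrak{su}_q(1,1)$ and multivariate $q$-Racah polynomials. \emph{Nucl. Phys. B} \textbf{927} (2018), 97--123.

\bibitem{GVZ}
V.X.~Genest, L.~Vinet, A.~Zhedanov, The quantum superalgebra $\mathfrak{osp}_q(1|2)$ and a $q$-generalization of the Bannai--Ito polynomials. \emph{Commun. Math. Phys.} \textbf{344} (2016), 465--481.

\bibitem{Iliev}
P.~Iliev, Bispectral commuting difference operators for multivariable Askey--Wilson polynomials. \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 1577--1598.

\bibitem{IX}
P.~Iliev, Y.~Xu, Connection coefficients for classical orthogonal polynomials of several variables. \emph{Adv. Math.} \textbf{310} (2017), 290--326.

\bibitem{KR}
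A.N.~Kirillov, N.Yu.~Reshetikhin, Representations of the algebra $U_q(\mathfrak{sl}_2)$, $q$-orthogonal polynomials and invariants of links. In: \emph{Infinite dimensional Lie algebras and groups}, World Scientific, 1989, 285--339.

\bibitem{KVdJ}
H.T.~Koelink, J.~Van der Jeugt, Convolutions for orthogonal polynomials from Lie and quantum algebra representations. \emph{SIAM J. Math. Anal.} \textbf{29} (1998), 794--822.

\bibitem{LP}
Q.~Labriet, L.~Poulain d'Andecy, Identities for Rankin--Cohen brackets, Racah coefficients and associativity. arXiv:2304.10803.

\bibitem{Ros}
H.~Rosengren, An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic). \emph{Ramanujan J.} \textbf{13} (2007), 131--166.

\bibitem{Sca}
F.~Scarabotti, The tree method for multidimensional $q$-Hahn and $q$-Racah polynomials. arXiv:0912.4357.

\bibitem{VZ}
L.~Vinet, A.~Zhedanov, Hypergeometric orthogonal polynomials with respect to Newtonian bases. \emph{SIGMA} \textbf{12} (2016), Paper 048.

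\end{thebibliography}
\end{document}
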